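\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\Sp}{\mathbb S}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spin}{Spin}

\title{Several Dirac operators and the integral root system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Preface}

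A spinor valued function of $k$ vector variables from $\R^m$ is called
{\it monogenic} if it is killed by the Dirac operator
$D_i=\sum_p e_p\partial_{ip}$ in each variable. For $m=2$ one recovers the
theory of several complex variables. It is therefore natural to ask for
operators that follow $D=(D_1,\dots,D_k)$ in the way the Dolbeault complex
follows $\bar\partial$. The book \cite{CSSS} approaches this question through
commutative algebra.

In his thesis \cite{F1}, Franek showed that $D$ comes from an invariant operator
on a homogeneous space of $\Spin(m+k,k)$. The invariant operators that can follow
it are dual to homomorphisms of {\it generalized Verma modules}, and they are
recorded in an oriented graph, the {\it BGG graph}. His main theorem
\cite[\S5.3]{F1} determines this graph for every $k$ when $m=2n+1$ is odd. It is
a graph $S_k$ on $2^k$ vertices that does not depend on $n$, accompanied by a
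second copy when $k=n$. Its homomorphisms are standard and the dual operators
have order one or two. The other result emphasized in the thesis is the explicit
form of the operators for $k=2$, obtained in even dimension by a long
computation with root vectors \cite[Chapter 6]{F1}.

The purpose of this paper is to give short proofs of both results.

Franek measures length in the Weyl group of $\so(m+2k,\C)$. A second order arrow
can change this length by three, and then Lepowsky's argument \cite{L} for the
nonvanishing of a standard homomorphism does not apply. The thesis gets around
this with a separate treatment of $k=2$, an induction on $k$, and an analysis of
five kinds of intermediate weights. The journal version \cite{F2} takes the same
route, and we know of no other proof of the theorem. We count only the
{\it integral} roots. Every arrow then changes the length by exactly one, and
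Lepowsky's argument settles all arrows in a single line. A comparison of
coordinates shows that there are no further arrows. The induction and the case
analysis both disappear, and we quote only textbook facts on Verma modules. The
count also shows that one side assertion of the theorem, which compares the BGG
graph with the Hasse graph, is true precisely for $k\le n+1$. We prove its
correct form for all $k$ and $n$.

For the explicit operators, one commutation rule in the Clifford algebra replaces
the computation with root vectors. It works for every $k$ and every $m$.

Integral root systems are a standard tool \cite{J}, and the independence of $n$
is what Soergel's theorem on blocks \cite{So} leads one to expect. We do not use
that theorem. The work closest to our explicit formulas is that of Sala\v c
\cite{S1}. He constructed the second order operators for $m\ge 2k$ by means of
the curved Casimir operator, and the summand of $\Lambda^2\C^k\otimes\W_I$ that
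we use in Section \ref{extremal} already appears there. The operators $X,Y$ of
that section are the Jucys--Murphy type operators of Arakawa and Suzuki
\cite{AS}. In even dimension the sequences have also been obtained from the
Penrose transform \cite{KS,S2}, which yields exactness results as well. We treat
neither exactness nor the Hasse graphs in even dimension.

Section \ref{intro} fixes the notation, and Section \ref{hom} states the
classical results that we quote. Section \ref{odd} contains the main theorem
(Theorem \ref{main}) with its whole proof. Section \ref{extremal}, which is not
needed for that proof, derives the explicit operators.

\section{Introduction}\label{intro}

\subsection{The orthogonal algebra and its grading}
Let $k\ge1$ and $m\ge2$. The indices $i,j,l$ run from $1$ to $k$, and $p,q$ run
from $1$ to $m$. Take a basis $u_i,f_p,v_i$ of $\C^{m+2k}$ and the symmetric form
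whose only nonzero values on it are
$\langle u_i,v_i\rangle=\langle f_p,f_p\rangle=1$. We identify
$\g=\so(m+2k,\C)$ with $\Lambda^2\C^{m+2k}$ by
$(\xi\wedge\eta)\zeta=\langle\eta,\zeta\rangle\xi-\langle\xi,\zeta\rangle\eta$.
The stabilizer $\p$ of the span of the $u_i$ is the nonnegative part of a grading
$\g=\g_{-2}\oplus\dots\oplus\g_2$. We write $\g_-=\g_{-2}\oplus\g_{-1}$. The
elements
$$x_{ip}=u_i\wedge f_p,\qquad y_{ip}=v_i\wedge f_p,\qquad z_{ij}=v_j\wedge v_i$$
span $\g_1$, $\g_{-1}$ and $\g_{-2}$ respectively, and $\g_2=[\g_1,\g_1]$. The
algebra $\g_0=\gl(k)\oplus\so(m)$ is spanned by $A_{ij}=v_i\wedge u_j$ and
$R_{pq}=f_p\wedge f_q$. The $A_{ij}$ act as the matrix units on the span $\C^k$
of the $v_i$. The rule $[T,\xi\wedge\eta]=T\xi\wedge\eta+\xi\wedge T\eta$ gives
\begin{equation}\label{brackets}
\begin{aligned}
{}[x_{ip},y_{jq}]&=\delta_{pq}A_{ji}-\delta_{ij}R_{pq},&\qquad
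[y_{ip},y_{jq}]&=\delta_{pq}z_{ij},\\
[x_{ip},z_{lj}]&=\delta_{ij}y_{lp}-\delta_{il}y_{jp},&
[A_{li},y_{jq}]&=\delta_{ij}y_{lq}.
\end{aligned}
\end{equation}
In particular, no nonzero element of $\g_{-2}$ commutes with $\g_1$.

Weights are written as $[a_1,\dots,a_k|b_1,\dots,b_n]$ in the usual basis
$\epsilon_1,\dots,\epsilon_{k+n}$, where $n=\lfloor m/2\rfloor$ and $u_i$ has
weight $\epsilon_i$. We use the usual positive roots. We denote by $H_\gamma$ the
coroot of $\gamma$, by $\delta$ the half sum of the positive roots, and by
$\Delta_0$ the set of simple roots of $\g_0$. Finally, $\N=\{1,2,\dots\}$.

\subsection{Verma modules and invariant operators}\label{duality}
All highest weight modules are labelled by their highest weight {\it plus}
$\delta$. Thus $M(\mu)$ is the Verma module with highest weight $\mu-\delta$, and
$L(\mu)$ is its simple quotient. A finite dimensional $\g_0$-module $\V$, with
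$\g_1\oplus\g_2$ acting by zero, induces the generalized Verma module
$$M_\p(\V)=\U(\g)\otimes_{\U(\p)}\V\simeq\U(\g_-)\otimes\V .$$
Call $\mu$ {\it admissible} if $\mu(H_\alpha)\in\N$ for all $\alpha\in\Delta_0$.
In that case $\V_\mu$ is the finite dimensional irreducible $\g_0$-module with
highest weight $\mu-\delta$, and $M_\p(\mu)=M_\p(\V_\mu)$.

The real span of our basis defines real forms of $\g$ and $\p$. Let $G$ be the
identity component of $\Spin(m+k,k)$ and $P$ the connected subgroup belonging to
$\p$. Its Levi factor is $\mathrm{GL}^+(k,\R)\times\Spin(m)$, so all inducing
modules below are $P$-modules. Homomorphisms $M_\p(\V')\to M_\p(\V)$ correspond
bijectively to $G$-invariant differential operators
$\mathcal D:\Gamma(G\times_P\V^*)\to\Gamma(G\times_P\V'^*)$, see
\cite[\S1.4]{CS}. Over the open cell $\exp\g_-$, sections are functions $F$ on
that group. If $v'\in\V'$ is mapped to $\sum_s Q_s\otimes w_s$, then
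\begin{equation}\label{dual}
\langle v',\mathcal DF\rangle=\sum_s Q_s\langle w_s,F\rangle ,
\end{equation}
where $Q_s\in\U(\g_-)$ acts as a left invariant differential operator.

\section{Homomorphisms of generalized Verma modules}\label{hom}

\subsection{Classical results}
The following facts hold for any semisimple $\g$ and any parabolic $\p$. We write
$[M:L]$ for the multiplicity of a composition factor.

\begin{theorem}\label{classical}
Let $\mu$ be any weight, and let $\Phi(\mu)$ be the set of positive roots
$\gamma$ with $\mu(H_\gamma)\in\N$.
\begin{enumerate}
\item[(a)] {\rm(Verma; \cite[\S4.6]{H1})} If $\gamma\in\Phi(\mu)$, then
$M(s_\gamma\mu)\subset M(\mu)$.
\item[(b)] {\rm(Bernstein--Gelfand--Gelfand; \cite[\S5.1]{H1})} If
$[M(\mu):L(\nu)]\ne0$, then $\nu$ is reached from $\mu$ by finitely many steps
$\xi\mapsto s_\gamma\xi$ with $\gamma\in\Phi(\xi)$.
\item[(c)] {\rm\cite[\S9.4]{H1}} If $\mu$ is admissible, then
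$M_\p(\mu)=M(\mu)/\sum_{\alpha\in\Delta_0}M(s_\alpha\mu)$. This is the largest
quotient of $M(\mu)$ on which $\g_0$ acts locally finitely.
\item[(d)] {\rm(From Jantzen's sum formula; \cite[\S5.3]{H1})} If $\nu\neq\mu$,
then
$$[M(\mu):L(\nu)]\le\sum_{\gamma\in\Phi(\mu)}[M(s_\gamma\mu):L(\nu)].$$
\end{enumerate}
\end{theorem}

By (c), an inclusion $M(\nu)\subset M(\mu)$ with $\mu,\nu$ admissible induces a
map $M_\p(\nu)\to M_\p(\mu)$. This is the {\it standard} homomorphism, and it may
be zero. Parts (a)--(c) also underlie the proof in \cite{F1}. We use (d) only to
show that our homomorphisms are unique up to a scalar.

We need two more elementary facts. The first is \cite[\S1.7, \S5.7]{H2}. Let
$\Psi^+$ be a positive system in a root system. For a regular vector $\mu$ put
$\ell(\mu)=\#\{\beta\in\Psi^+:\mu(H_\beta)<0\}$. This is the length of the Weyl
group element that carries the dominant vector of the orbit to $\mu$, and
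\begin{equation}\label{reflection}
\ell(s_\gamma\mu)>\ell(\mu)\qquad\text{if }\gamma\in\Psi^+\text{ and }\mu(H_\gamma)>0 .
\end{equation}
The second concerns a finite dimensional $\g_0$-module $\mathbb E$ with a weight
decomposition. A highest weight vector in $\mathbb E\otimes\V_\mu$ has a nonzero
component along the highest weight vector of $\V_\mu$. Hence
\begin{equation}\label{tensor}
\V_\nu\subset\mathbb E\otimes\V_\mu\quad\Longrightarrow\quad
\nu-\mu\text{ is a weight of }\mathbb E .
\end{equation}

\subsection{BGG graph and Hasse graph}
We use the definitions of \cite[\S3.4]{F1}.

\begin{definition}
The vertices of both graphs of a weight $\lambda$ are the admissible weights in
its Weyl orbit.

The {\it BGG graph} has an arrow $\mu\to\nu$ between distinct vertices if there
is a nonzero homomorphism $M_\p(\nu)\to M_\p(\mu)$, but no chain
$M_\p(\nu)\to\dots\to M_\p(\mu)$ of two or more nonzero homomorphisms in which
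consecutive modules belong to distinct vertices.

The {\it Hasse graph} (the singular Hasse graph of \cite{F1}) has an arrow
$w\tilde\lambda\to w'\tilde\lambda$ if $w'=s_\gamma w$ for a root $\gamma$ and
$l(w')=l(w)+1$. Here $\tilde\lambda$ is the dominant weight of the orbit and $l$
is the length in the Weyl group of $\g$.
\end{definition}

\section{The orbit of $k$ Dirac operators in odd dimension}\label{odd}

In this section $m=2n+1$, and the weight attached to the Dirac operator is
$$\lambda=[k-\half,\dots,\tfrac32,\half\,|\,n,\dots,2,1].$$

\subsection{Vertices and the graph $S_k$}
A weight $[a|b]$ is admissible when the numbers $a_i-a_{i+1}$, $b_j-b_{j+1}$ and
$2b_n$ all lie in $\N$. So neither block can mix integers with half-integers. The
orbit of $\lambda$ consists of its signed permutations. For a vertex, the
absolute values $\theta_1<\dots<\theta_k$ of the $a_i$ therefore fall under one
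of two cases:
\begin{itemize}
\item the {\it first family}, where $\theta_r=r-\half$ and $b=(n,\dots,1)$;
\item the {\it second family}, which occurs only for $k=n$, where $\theta_r=r$
and $b=(n-\half,\dots,\half)$.
\end{itemize}
Within a family, a vertex is determined by the set $I\subset\{1,\dots,k\}$ of
those $r$ for which $\theta_r$ carries a minus sign. Every $I$ occurs. We call
this vertex $\mu_I$.

\begin{definition}
The vertices of $S_k$ are the subsets of $\{1,\dots,k\}$. An arrow of
{\it type $0$} adjoins $1$ to a set not containing it. An arrow of {\it type $r$},
$1\le r<k$, replaces $r$ by $r+1$ in a set containing $r$ but not $r+1$.
\end{definition}

\begin{example}
The graph $S_2$ is $\emptyset\to\{1\}\to\{2\}\to\{1,2\}$, with types $0,1,0$. In
the first family, the blocks $a$ of these vertices are
$$(\tfrac32,\half),\quad(\tfrac32,-\half),\quad(\half,-\tfrac32),\quad(-\half,-\tfrac32).$$
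In general, the sets without $k$ and the sets with $k$ form two copies of
$S_{k-1}$. The remaining arrows are $K\cup\{k-1\}\to K\cup\{k\}$ for
$K\in S_{k-2}$. This is the recursion that defines $S_k$ in \cite{F1}. The double
arrows drawn there are our arrows of type $r\ge1$.
\end{example}

\begin{lemma}\label{path}
Let $\mu_I,\mu_J$ lie in the same family, and suppose that the first $k$
coordinates of $\mu_J-\mu_I$ are all $\le0$. Then $S_k$ contains an oriented path
from $I$ to $J$.
\end{lemma}

\begin{proof}
List the elements of $I$ as $i_1>i_2>\dots$ and those of $J$ as $j_1>j_2>\dots$,
and continue both lists by zeros. If $i_s>0$, then coordinate $k+1-s$ of $\mu_I$
is $-\theta_{i_s}$. The hypothesis thus gives $j_s\ge i_s$ for all $s$. If
$I\ne J$, take the first $s$ with $j_s>i_s$. Then $i_s+1\notin I$, because either
$s=1$ or $i_s+1\le j_s<j_{s-1}=i_{s-1}$. Raising $i_s$ by one is therefore an
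arrow, and it preserves all the inequalities. Repeat until $J$ is reached.
\end{proof}

\subsection{Integral length}
Let $\Psi=B_k\times B_n$ consist of the roots that involve only the first $k$ or
only the last $n$ coordinates. Fix a family, and let $\Omega$ be the orbit of
$\mu_\emptyset$ under the Weyl group of $\Psi$. It contains all $\mu_I$. A weight
$\mu\in\Omega$ has integers in one block and half-integers in the other. Hence
$\mu(H_\beta)$ is an integer exactly when $\beta\in\Psi$, and it is never zero.
From now on,
$$\ell(\mu)=\#\{\beta\in\Psi^+:\ \mu(H_\beta)<0\}.$$

\begin{lemma}\label{length}\leavevmode
\begin{enumerate}
\item[(i)] If $\mu\in\Omega$, $\nu\ne\mu$ and $[M(\mu):L(\nu)]\ne0$, then
$\nu\in\Omega$ and $\ell(\nu)>\ell(\mu)$.
\item[(ii)] If $I\to J$ in $S_k$, then $\mu_J=s_\gamma\mu_I$ for some
$\gamma\in\Phi(\mu_I)$, and $\ell(\mu_J)=\ell(\mu_I)+1$.
\end{enumerate}
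\end{lemma}

\begin{proof}
We have $\Phi(\xi)\subset\Psi^+$ for all $\xi\in\Omega$. So (i) follows from
Theorem \ref{classical}(b) and \eqref{reflection}.

An arrow of type $0$ changes a coordinate $a_i=\theta_1$ into $-\theta_1$. Here
$\gamma=\epsilon_i$ and $\mu_I(H_\gamma)=2\theta_1\in\N$. An arrow of type
$r\ge1$ changes a pair $(a_i,a_j)=(\theta_{r+1},-\theta_r)$ into
$(\theta_r,-\theta_{r+1})$. Here $\gamma=\epsilon_i+\epsilon_j$ and
$\mu_I(H_\gamma)=1$. In both cases the block $a$ stays decreasing, so the result
is $\mu_J$.

As $\mu_I$ is admissible, $\ell(\mu_I)$ counts the pairs $i\le j\le k$ with
$a_i+a_j<0$. Such a sum has the sign of its term of larger absolute value, so the
entry $-\theta_r$ accounts for exactly $r$ pairs. Thus
$\ell(\mu_I)=\sum_{r\in I}r$, and every arrow raises this sum by one.
\end{proof}

\subsection{Structure of the BGG graph}

\begin{theorem}\label{main}
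Let $k,n\ge1$ and $m=2n+1$.
\begin{enumerate}
\item For every arrow $I\to J$ of $S_k$ and in either family, the standard
homomorphism $M_\p(\mu_J)\to M_\p(\mu_I)$ is nonzero. Every homomorphism between
these modules is a multiple of it.
\item For $k\ne n$, the map $I\mapsto\mu_I$ identifies $S_k$ with the BGG graph
of $\lambda$. For $k=n$, the BGG graph is the disjoint union of two copies of
$S_k$, one for each family.
\item In the first family, the dual operators have order one for type $0$ and
order two for all other types. In the second family, they all have order two.
\item An arrow of the BGG graph belongs to the Hasse graph if and only if it lies
in the first family and has type $0$ or type $r>n$. In particular, for
$k\le n+1$ no second order arrow belongs to the Hasse graph.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $\mu=\mu_I$ and $\nu=\mu_J$. By Lemma \ref{length}(ii) and Theorem
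\ref{classical}(a), $M(\nu)\subset M(\mu)$. Suppose that the standard
homomorphism is zero. By Theorem \ref{classical}(c), $L(\nu)$ is then a
composition factor of $M(s_\alpha\mu)$ for some
$\alpha\in\Delta_0\subset\Psi^+$. The weight $s_\alpha\mu$ is not admissible, so
it differs from $\nu$. Lemma \ref{length}(i) and \eqref{reflection} give
$$\ell(\nu)>\ell(s_\alpha\mu)>\ell(\mu),$$
which contradicts $\ell(\nu)=\ell(\mu)+1$.

Similarly, $\ell(s_\gamma\mu)\ge\ell(\nu)$ for every $\gamma\in\Phi(\mu)$. So
$L(\nu)$ occurs in $M(s_\gamma\mu)$ only for the one $\gamma$ with
$s_\gamma\mu=\nu$, and Theorem \ref{classical}(d) gives $[M(\mu):L(\nu)]\le1$.
Since $\Hom(M(\nu),\cdot)$ is left exact, we obtain
$\dim\Hom(M_\p(\nu),M_\p(\mu))\le[M_\p(\mu):L(\nu)]\le1$.

(2) Let $\mu\neq\nu$ be any vertices with a nonzero homomorphism
$M_\p(\nu)\to M_\p(\mu)$. It embeds $\V_\nu$ in $\U(\g_-)\otimes\V_\mu$. By
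\eqref{tensor}, $\nu-\mu$ is a weight of $\U(\g_-)$. Its coordinates are
therefore integers, so $\mu$ and $\nu$ lie in the same family. Its first $k$
coordinates are $\le0$, so Lemma \ref{path} gives a path from $\mu$ to $\nu$ in
$S_k$. In particular $\ell(\nu)>\ell(\mu)$.

If this path has two or more arrows, then (1) turns it into a chain of nonzero
homomorphisms, and $\mu\to\nu$ is not in the BGG graph. Conversely, an arrow of
$S_k$ carries a nonzero homomorphism by (1). Its ends cannot be joined by a chain
of two or more nonzero homomorphisms, since such a chain changes $\ell$ by at
least two.

(3) Let $d$ be the decrease of $a_1+\dots+a_k$ along an arrow $\mu\to\nu$. It is
$2\theta_1$ for type $0$ and $2$ for the other types. The image of $\V_\nu$ lies
in the part of $\U(\g_-)\otimes\V_\mu$ of degree $-d$. For $d=1$ this part is
$\g_{-1}\otimes\V_\mu$, so the order is one. For $d=2$ the order is two unless
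the image lies in $\g_{-2}\otimes\V_\mu$. That cannot happen. Indeed, the image
is killed by $\g_1$, while $x(z\otimes w)=[x,z]\otimes w$ for $x\in\g_1$,
$z\in\g_{-2}$, and no nonzero $z$ commutes with $\g_1$.

(4) The length $l$ belonging to a vertex $[a|b]$ equals $\ell$ plus the number of
negative values among the $a_i\pm b_j$. By Lemma \ref{length}(ii), an arrow
belongs to the Hasse graph exactly when no moving coordinate passes one of the
numbers $\pm b_j$. In the first family, type $0$ passes only the integer $0$.
Type $r\ge1$ passes the integers $\pm r$, which are among the $\pm b_j$ exactly
when $r\le n$. In the second family, type $r\ge0$ passes $\pm(r+\half)$, and
these are always among the $\pm b_j$.
\end{proof}

\begin{remark}
In \cite[\S5.3]{F1} the last sentence of (4) is asserted without the condition
$k\le n+1$. By (4), this condition is necessary. For $k=4$ and $n=2$, for
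instance, the second order arrow
$$[\tfrac72,\tfrac32,\half,-\tfrac52\,|\,2,1]\to[\tfrac52,\tfrac32,\half,-\tfrac72\,|\,2,1]$$
joins Weyl group elements of lengths $10$ and $11$. All other assertions of
Franek's theorem are contained in (1)--(3).
\end{remark}

\section{Extremal vectors in any dimension}\label{extremal}

Now $m\ge2$ may have either parity. Let $\Sp$ be the spinor module of the
Clifford algebra with relations $e_pe_q+e_qe_p=-2\delta_{pq}$. For $p\neq q$, the
element $R_{pq}$ acts on $\Sp$ as $-\half e_pe_q$. Put
$$B_{ij}=A_{ij}-\tfrac{m-1}2\,\delta_{ij}.$$

For $I\subset\{1,\dots,k\}$, let $a_1>\dots>a_k$ be the numbers $r-\half$
($r\notin I$) and $-(r-\half)$ ($r\in I$). Let $\W_I$ be the irreducible
$\gl(k)$-module belonging to the partition $\pi$ with
$\pi_{k+1-i}=k-i+\half-a_i$. We let the $B_{ij}$ act on $\W_I$ as the matrix
units, and we put $\V_I=\W_I\otimes\Sp^*$. The $i$-th coordinate of the highest
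weight of $\V_I$ plus $\delta$ is
$$-\pi_{k+1-i}-\tfrac{m-1}2+\bigl(\tfrac m2+k-i\bigr)=a_i .$$
So for odd $m$, the module $\V_I$ is $\V_{\mu_I}$ from the first family. For even
$m$, it is the sum of the two modules with weights
$[a\,|\,n-\half,\dots,\tfrac32,\pm\half]$.

\subsection{A commutation rule}
Let $M=M_\p(\V_I)$. On $M\otimes\Sp$ we let $\U(\g)$ act on the first factor and
the $e_p$ on the second. Let
$$\mathcal I=(M\otimes\Sp)^{\so(m)}=\Hom_{\so(m)}(\Sp^*,M)$$
be the space of invariants of the diagonal action. It contains $\W_I$, embedded
by $w\mapsto1\otimes w\otimes\mathrm{id}_\Sp$. It is preserved by $B_{ij}$, by
$z_{ij}$ and by
$$D_j=\sum_q y_{jq}e_q .$$
A homomorphism $M_\p(\V_J)\to M$ is the same as a linear map
$\phi:\W_J\to\mathcal I$ which commutes with the $B_{ij}$ and whose values are
killed by all $x_{ip}$.

\begin{lemma}\label{rule}
For $\psi\in\mathcal I$ we have
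$x_{ip}D_j\psi=D_jx_{ip}\psi+e_pB_{ji}\psi$.
\end{lemma}

\begin{proof}
By \eqref{brackets},
$[x_{ip},D_j]=e_pA_{ji}-\delta_{ij}\sum_{q\ne p}e_qR_{pq}$. Invariance means that
$R_{pq}\psi=\half e_pe_q\psi$. Hence $e_qR_{pq}\psi=\half e_p\psi$ for each of
the $m-1$ indices $q\ne p$.
\end{proof}

\subsection{Construction of the extremal vectors}
For a $\gl(k)$-module $\W$, define a $\gl(k)$-endomorphism $X$ of
$\C^k\otimes\W$ by $X(v_j\otimes w)=\sum_iv_i\otimes B_{ji}w$. By Pieri's rule,
the summands of $\C^k\otimes\W_I$ arise by adding one box to $\pi$, that is, by
lowering one $a_i$ by one. The operator $2X$ is the Casimir operator of the
tensor product minus those of the two factors. The Casimir eigenvalue for $\pi$
is $\sum_j\pi_j(\pi_j+k+1-2j)$, and therefore
\begin{equation}\label{content}
X=\half-a_i\quad\text{on the summand in which $a_i$ is lowered.}
\end{equation}
This holds for any partition $\pi$, with the $a_i$ defined by the same formula.

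On $\C^k\otimes\C^k\otimes\W_I$, let $\tau$ interchange the first two factors and
let $X$ act on the last two. Let $Y=\tau+\tau X\tau$. This is the operator of the
preceding paragraph for the module $\W=\C^k\otimes\W_I$. Since $X$ is an
endomorphism of that module, $XY=YX$. We write tensors as
$w=\sum v_j\otimes w_j$ and $t=\sum v_l\otimes v_j\otimes t_{lj}$, with
components in $\W_I$.

\begin{theorem}\label{formulas}
Let $I\to J$ be an arrow of $S_k$. Using Pieri's rule, regard $\W_J$ as a summand
of $\C^k\otimes\W_I$ if the type is $0$, and of $\Lambda^2\C^k\otimes\W_I$
otherwise. Then the respective formulas
$$\phi(w)=\sum_jD_jw_j,\qquad
\phi(\omega)=\sum_{l,j}\Bigl(D_lD_j(X\omega)_{lj}+z_{lj}(X^2\omega)_{lj}\Bigr)$$
define a nonzero homomorphism $M_\p(\V_J)\to M_\p(\V_I)$.
\end{theorem}

\begin{proof}
Both maps commute with the $B_{ij}$, because $D_j$ transforms like $v_j$ and
$z_{lj}$ like $v_j\wedge v_l$.

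Type $0$ lowers a coordinate equal to $\half$, so $Xw=0$ by \eqref{content}.
Lemma \ref{rule} gives $x_{ip}\phi(w)=e_p(Xw)_i=0$.

Type $r\ge1$ lowers two coordinates whose sum is $1$. Whichever is lowered first,
\eqref{content} shows that $X+Y$ vanishes on the resulting summand. Hence
$Y\omega=-X\omega$. Put $t=X\omega$ and $s=Xt$. From $\tau\omega=-\omega$ and
$\tau Y=1+X\tau$ we get, in turn,
$$\tau t=-\tau Y\omega=t-\omega,\qquad
\tau Yt=t+X(t-\omega)=s,\qquad
\tau s=Yt=XY\omega=-s .$$
For $w\in\W_I$, two applications of Lemma \ref{rule} and the relation
$[B_{li},D_j]=\delta_{ij}D_l$ give
$$x_{ip}D_lD_jw=D_le_pB_{ji}w+e_pD_jB_{li}w+\delta_{ij}e_pD_lw .$$
We put $w=t_{lj}$ and sum. Since $D_le_p+e_pD_l=-2y_{lp}$, the result is
$$x_{ip}\sum_{l,j}D_lD_jt_{lj}
=\sum_l\Bigl(D_le_p(Xt)_{li}+e_pD_l(\tau Yt)_{li}\Bigr)
=-2\sum_ly_{lp}s_{li}.$$
On the other hand, \eqref{brackets} and $\tau s=-s$ give
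$x_{ip}\sum_{l,j}z_{lj}s_{lj}=2\sum_ly_{lp}s_{li}$. Thus
$x_{ip}\phi(\omega)=0$.

To see that $\phi\ne0$, apply the character of $\U(\g_-)$ that sends $y_{l1}$ to
$c_l\in\C$ and the other $y_{lp}$ and all $z_{lj}$ to zero. It turns $\phi(w)$
into $e_1\sum c_jw_j$ and $\phi(\omega)$ into $-\sum c_lc_jt_{lj}$. For $w\neq0$
the first is not identically zero in $c$. For $\omega\ne0$ neither is the second,
because $t+\tau t=(2X-1)\omega$ and the eigenvalues of $X$ are integers.
\end{proof}

\subsection{The differential operators}
By \eqref{dual}, the dual operators are obtained by reading $y_{ip}$ and $z_{ij}$
in Theorem \ref{formulas} as left invariant vector fields on $\exp\g_-$. Use
exponential coordinates, and consider functions that do not depend on the
$\g_{-2}$ coordinates. These are functions on $(\R^m)^k$. On them $z_{ij}$ acts
by zero and $y_{ip}$ acts as $\partial_{ip}$, so $D_i$ becomes the Dirac operator
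in the $i$-th variable.

\begin{theorem}
For every $k\ge1$ and $m\ge2$, the operator $f\mapsto(D_1f,\dots,D_kf)$ is the
local form of a $G$-invariant operator. For $k=2$ and $z=z_{12}$, it is the first
member of the complex of $G$-invariant operators
\begin{align*}
f&\mapsto\binom{D_1f}{D_2f},\\
\binom{g_1}{g_2}&\mapsto
\binom{D_1D_1g_2-D_2D_1g_1+2zg_1}{D_1D_2g_2-D_2D_2g_1+2zg_2},\\
\binom{h_1}{h_2}&\mapsto D_1h_2-D_2h_1 .
\end{align*}
\end{theorem}

\begin{proof}
We have $\W_\emptyset=\C$ and $\W_{\{1\}}=\C^k$, so the arrow
$\emptyset\to\{1\}$ gives the first operator.

Let $k=2$. The module $\W_{\{2\}}=\Lambda^2\C^2\otimes\C^2$ has the basis
$\omega_i=(v_1\otimes v_2-v_2\otimes v_1)\otimes v_i$, and $X$ interchanges the
last two factors. Hence $X^2=1$ and
$$\phi(\omega_i)=D_1D_iv_2-D_2D_iv_1+2zv_i ,$$
which gives the second operator. The module $\W_{\{1,2\}}$ is spanned by
$v_1\otimes\omega_2-v_2\otimes\omega_1$, which gives the third.

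The element $z$ commutes with $D_1$ and $D_2$, and $D_i^2=-\sum_py_{ip}^2$. By
\eqref{brackets}, the elements
$$T_1=[D_1^2,D_2]+2zD_1,\qquad T_2=[D_1,D_2^2]+2zD_2$$
are therefore zero. The two compositions are $f\mapsto(T_1f,T_2f)$ and
$(g_1,g_2)\mapsto T_1g_2-T_2g_1$.
\end{proof}

\begin{remark}
For even $m$, each $D_i$ interchanges the two half-spinor spaces, and the complex
splits into two halves. On functions on $(\R^m)^2$ the terms with $z$ drop out,
and one obtains the sequence of \cite{CSSS} and \cite[Chapter 6]{F1}. For general
$k$ and even $m\ge2k$, Theorem \ref{formulas} gives the second order
homomorphisms that were conjectured in \cite{F1} and constructed in \cite{S1}.
\end{remark}

\end{document}
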